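\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Char}{char}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Non-Pfaffian Fourfolds of Small Degree]
{Non-Pfaffian Subcanonical Fourfolds of Small Degree in $\PP^7$}
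\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in characteristic $0$, a smooth subcanonical fourfold in
$\PP^7$ of degree $118$ with $K=6H$ which is not Pfaffian. The example
of Eisenbud, Popescu and Walter has degree $336$ and $K=12H$. Smooth
non-Pfaffian fourfolds with $K=\ell H$ exist for all even $\ell\ge6$
and for no $\ell\le0$. There is also a normal one of degree $76$ with
$K=4H$.

Over any infinite field, we realize each nondegenerate symmetric form
of rank $d$ as the Serre duality pairing of a smooth fourfold in
$\PP^7$ with $\ell=O(d^{1/7})$, in place of the known $\ell=20d-8$. In
characteristic $0$ the exponent $1/7$ is optimal.
\end{abstract}

\maketitle

A Gorenstein subscheme of codimension $3$ in a smooth variety is cut
out locally by the submaximal Pfaffians of an alternating matrix
(Buchsbaum--Eisenbud \cite{BE}). It is called \emph{Pfaffian} if this
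can be done globally, with an alternating map $\cE\to\cE^*\otimes L$ of
vector bundles of odd rank. A Pfaffian subscheme $Z\subset\PP^N$ is
\emph{subcanonical}: it is Gorenstein and $\omega_Z\cong\cO_Z(\ell)$
for some $\ell$. Okonek \cite{Okonek} asked whether the converse holds
for smooth $Z$.

Walter \cite{Walter} identified the obstruction. For subschemes of
positive dimension in characteristic $\ne2$, it first appears for
fourfolds $Z\subset\PP^7$ with $\ell$ even. Writing $\ell=2a-8$, it is
carried by the symmetric pairing
\begin{equation}\label{cup}
b_Z: H^2(\cO_Z(a-4))\times H^2(\cO_Z(a-4))\to H^4(\omega_Z)\cong k,
\end{equation}
which we call the \emph{middle form} of $Z$. Eisenbud, Popescu and
Walter showed that the obstruction occurs. They found a smooth
non-Pfaffian fourfold of degree $336$ with $a=10$ (\cite{EPW2} Theorem
5.1). More generally, they realized every nondegenerate symmetric form
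of rank $d$ over an infinite field as the middle form of a smooth
fourfold with $a=10d$, of degree $(1000d^3+8d)/3$ (\cite{EPW2} Theorem
6.1). We know of no smaller examples in the literature.

\begin{question}
How small can the canonical class and the degree of a smooth
non-Pfaffian fourfold in $\PP^7$ be\textup? How small can they be if
the middle form is prescribed\textup?
\end{question}

Let $b$ be a nondegenerate symmetric form of rank $d\ge1$. We prove the
following results.
\begin{enumerate}
\item In characteristic $0$, for every $a\ge7d$, the form $b$ is the
middle form of a smooth fourfold of degree $(a^3-a)/3+6d$ (Theorem
\ref{main}). For $d=1$ this gives non-Pfaffian fourfolds of degrees
$118,174,246,336,\dots$ with $\ell=6,8,10,12,\dots$
\item In characteristic $0$ there is a normal non-Pfaffian fourfold of
degree $76$ with $\ell=4$ (Theorem \ref{normal}).
\item Over any infinite field, for every $a\ge600\,d^{1/7}$, the form
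$b$ is the middle form of a smooth fourfold of degree at most $a^3$
(Theorem \ref{large}). The degree needed thus drops from order $d^3$
to $O(d^{3/7})$.
\item In characteristic $0$, a smooth fourfold with middle form $b$ has
$a\ge(d/36)^{1/7}$ and $\ell\ge2$ (Theorem \ref{lower}).
\end{enumerate}
So in characteristic $0$ the least $a$ for which a given form occurs is
determined up to an absolute constant factor. The set of $\ell$ for
which a smooth non-Pfaffian fourfold exists is determined except for
the values $2$ and $4$. We do not settle these two values, and we do
not know whether $118$ is the least possible degree.

All the examples are Lagrangian degeneracy loci in the sense of
\cite{EPW1}. The fourfold of degree $336$ comes from the Lagrangian
subbundle $\Omega^4(4)\subset\Lambda^4V\otimes\cO$ and a general
Lagrangian subspace $W\subset\Lambda^4V$. For (1) and (2) we make $W$
contain $V\wedge A$, where $A$ is a space of trivectors with
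$A\wedge A=0$, and then remove the excess intersection. This lowers $a$
by $\dim A$. The operation resembles the monad by which Horrocks
\cite{Horrocks} obtained a rank $3$ bundle on $\PP^5$. The main
difficulty is to find a sufficiently nondegenerate $A$. For (3) we
replace the Koszul complex of the coordinates by that of another
complete intersection, and use the residue pairing of Scheja--Storch
\cite{SS}.

\subsection*{Structure of the paper}
In \S\ref{sect.review} we recall the results of \cite{Walter},
\cite{EPW1} and \cite{EPW2} that we need, and in \S\ref{sect.red} we
describe the reduction. The smooth fourfolds of small degree appear in
\S\ref{sect.118}, and the trivectors they require are constructed in
\S\ref{sect.quartic}. In \S\ref{sect.76} we treat the fourfold of
degree $76$, and in \S\ref{sect.large} forms of large rank. The lower
bounds are proved in \S\ref{sect.lower}.

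\section{Lagrangian degeneracy loci and their middle forms}
\label{sect.review}

Throughout, $k$ is an infinite field, $V$ is a vector space of
dimension $8$, and $\PP^7$ is the space of lines in $V$. We write
$\cO:=\cO_{\PP^7}$ and denote exterior products by juxtaposition.
Points and dimensions of varieties are taken over $\bar k$. The form
\eqref{cup} is rescaled when the isomorphism
$\omega_Z\cong\cO_Z(2a-8)$ is. We write $b_Z\cong b$ if the two forms
are isometric for some choice of this isomorphism.

\begin{theorem}[Walter \cite{Walter}; see \cite{EPW2} Theorem 3.1]
\label{criterion}
A subcanonical fourfold $Z\subset\PP^7$ with
$\omega_Z\cong\cO_Z(\ell)$ is Pfaffian if and only if either $\ell$ is
odd, or $b_Z$ has even rank and admits a Lagrangian subspace.
\end{theorem}

An \emph{orthogonal bundle} is a vector bundle $\cV$ of even rank with
a nondegenerate quadratic form with values in $\cO$. A
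\emph{Lagrangian} subbundle is a subbundle $\cE$ of half the rank on
which the form vanishes; then $\cV/\cE\cong\cE^*$.

\begin{theorem}[Eisenbud--Popescu--Walter]\label{EPW}
Let $X\subset\PP^7$ be open with complement of codimension $\ge2$. Let
$\cE,\cF$ be Lagrangian subbundles of an orthogonal bundle $\cV$ on $X$
whose fibers meet in odd dimension. The locus
\[
Z=Z(\cE,\cF):=\{\xi\mid\dim[\cE(\xi)\cap\cF(\xi)]\ge3\}
\]
has a natural scheme structure, with components of codimension $\le3$.

\textup{(a)} If $Z$ has codimension $3$, then
$c_1(\cE)+c_1(\cF)=-2a$ for an integer $a$, and the natural map
$\cE\to\cF^*$ fits into a resolution
\begin{equation}\label{resol}
0\to\cO_X(-2a)\to\cE(-a)\to\cF^*(-a)\to\cO_X\to\cO_Z\to0 .
\end{equation}
Its dual, twisted by $-2a$, is the resolution with $\cE$ and $\cF$
exchanged. Thus $Z$ is subcanonical with $\omega_Z\cong\cO_Z(2a-8)$.

\textup{(b)} Suppose that $\Char k=0$, that $\cV=\VV\otimes\cO_X$ for a
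quadratic space $\VV$, and that $\cF=W\otimes\cO_X$ with $W$ general in
its family. Then $Z$ is empty or smooth of codimension $3$.
\end{theorem}

Part (a) is \cite{EPW1} Theorem 3.1. Part (b) is the application of
Kleiman's theorem in \cite{EPW2} Theorem 2.1. Our quadratic spaces will
all be hyperbolic. Their two families of Lagrangian subspaces are then
rational, so general members can be chosen over $k$.

For a Lagrangian subbundle $\cE\subset\cV$ on $\PP^7$, let
$\delta:H^3(\cE^*(-4))\to H^4(\cE(-4))$ be the connecting map of
$0\to\cE\to\cV\to\cE^*\to0$. Serre duality defines a bilinear form
\[
b_\cE(x,y):=\langle x,\delta y\rangle\qquad\text{on } H^3(\cE^*(-4)).
\]
This construction commutes with orthogonal sums. Multiplying the
quadratic form by $c$ multiplies $b_\cE$ by $c^{-1}$. The next lemma
extends the calculation in the proof of \cite{EPW2} Theorem 6.1.

\begin{lemma}\label{pairing}
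In Theorem \ref{EPW}, suppose that $X=\PP^7$, that $\dim Z\le4$, that
$H^3(\cF(-4))=H^4(\cF(-4))=0$, and that $b_\cE\ne0$. Then $Z$ is a
geometrically connected fourfold with $b_Z\cong b_\cE$, and
\[
\deg Z=a^3/3+\ch_3(\cE)+\ch_3(\cF).
\]
\end{lemma}

\begin{proof}
By duality $H^3(\cF^*(-4))=H^4(\cF^*(-4))=0$. If $Z$ were empty, the
kernel and cokernel of $\cE\to\cF^*$ would be line bundles. Then
$H^4(\cE(-4))=0$, contrary to $b_\cE\neq0$. So $Z$ has pure dimension
$4$, and it is connected because any two fourfolds in $\PP^7$ meet. The
degree is $\ch_3(\cO_Z(a))$, which we read from \eqref{resol}.

Put $\cJ:=\cV/(\cE+\cF)$. The two resolutions give exact sequences
\[
0\to\cE/\cO(-a)\to\cF^*\to\cJ\to0,\qquad
0\to\cF/\cO(-a)\to\cE^*\to\cJ\to0 .
\]
They also give two isomorphisms $\cJ\cong\cI_Z(a)$. These differ by a
scalar, since $\cI_Z$ has only scalar automorphisms. As
$H^3(\cJ(-4))=H^2(\cO_Z(a-4))$, we obtain isomorphisms
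\[
H^3(\cE^*(-4))\xrightarrow{\ \iota'\ }H^2(\cO_Z(a-4))
\xrightarrow{\ \iota\ }H^4(\cE(-4)).
\]
The first sequence is a quotient of $0\to\cE\to\cV\to\cE^*\to0$, so
$\iota\iota'=\delta$. The two resolutions are dual, so $\iota'$ is the
transpose of $\iota$ under Serre duality, up to a scalar $c\ne0$. Hence
$b_Z(\iota'x,\iota'y)=c\langle x,\iota\iota'y\rangle=c\,b_\cE(x,y)$.
\end{proof}

\begin{lemma}\label{invariance}
Let $\cM\subset\cE$ be a subbundle with $H^4(\cM(-4))=H^5(\cM(-4))=0$.
Then the Lagrangian subbundle $\cE/\cM\subset\cM^\perp/\cM$ has
$b_{\cE/\cM}\cong b_\cE$.
\end{lemma}

\begin{proof}
The map $H^4(\cE(-4))\to H^4((\cE/\cM)(-4))$ is bijective, and so is
its transpose. The sequence $0\to\cE\to\cM^\perp\to(\cE/\cM)^*\to0$
maps to both of the sequences which define the forms. So the connecting
maps correspond.
\end{proof}

We will use two basic Lagrangian subbundles. The first is
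$\Omega^4(4)\subset\Lambda^4V\otimes\cO$, whose fiber at $\xi$ is
$\xi\Lambda^3V$ (\cite{EPW2} \S5). Its form is nondegenerate of rank
$1$, and the Koszul complex gives $c_1=-20$ and $\ch_3=8/3$. The second
is
\[
\cH:=\cO(-1)\oplus\Omega^1(1)\subset(V\oplus V^*)\otimes\cO ,
\]
with $H^3(\cH^*(-4))=0$, $c_1=-2$ and $\ch_3=-1/3$.

\section{Isotropic reduction}\label{sect.red}

In this section $\Char k=0$. Let $\cE\subset\VV\otimes\cO$ be a
Lagrangian subbundle with $b_\cE\ne0$, and let $C\subset\VV$ be an
isotropic subspace which is not Lagrangian. Suppose that $\cE$ has a
subbundle $\cA\cong\cO(-1)^m$ contained in $C\otimes\cO$. Put
\[
j(\xi):=\dim[C\cap\cE(\xi)]-m,\qquad B_i:=\{\xi\mid j(\xi)\ge i\}.
\]
Consider the Lagrangian subspaces $W\supset C$ in the family for which
$\dim[W\cap\cE(\xi)]\equiv m+1\pmod2$. For each of them, $\cE/\cA$ and
$(W\otimes\cO)/\cA$ are Lagrangian subbundles of $\cA^\perp/\cA$ whose
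fibers meet in odd dimension. Let $Z_W$ be their degeneracy locus.

\begin{proposition}\label{reduction}
Suppose that $\dim B_1\le3$ and that $W\supset C$ is general. Then
$Z_W$ is a geometrically connected subcanonical fourfold with
\[
a=-\tfrac12c_1(\cE)-m,\qquad
\deg Z_W=\tfrac13(a^3+m)+\ch_3(\cE),\qquad b_{Z_W}\cong b_\cE .
\]
It is smooth outside $B_1$, and it avoids any finite subset of
$\PP^7-B_2$ given in advance.
\end{proposition}

\begin{proof}
The image $\cE'(\xi)$ of $\cE(\xi)\cap C^\perp$ in $C^\perp/C$ is
Lagrangian, and
\begin{equation}\label{dims}
\dim[W\cap\cE(\xi)]-m=j(\xi)+\dim[(W/C)\cap\cE'(\xi)].
\end{equation}
For fixed $\xi$ and general $W$ the last term is at most $1$. So a
given point with $j(\xi)\le1$ is not on $Z_W$.

Over $X:=\PP^7-B_1$ the spaces $\cE'(\xi)$ form a Lagrangian subbundle
$\cE'$ of $(C^\perp/C)\otimes\cO_X$. By Theorem \ref{EPW}(b), the locus
$Z':=Z(\cE',(W/C)\otimes\cO_X)$ is empty or a smooth fourfold. By
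\eqref{dims} it has the same points as $Z_W\cap X$. Hence
$\dim Z_W\le4$, and Lemmas \ref{pairing} and \ref{invariance} give the
invariants of $Z_W$.

On $X$ we have $\cA^\perp=\cE+C^\perp\otimes\cO_X$, and therefore
\[
\frac{\cA^\perp}{\cE+W\otimes\cO_X}\cong
\frac{(C^\perp/C)\otimes\cO_X}{\cE'+(W/C)\otimes\cO_X}.
\]
By \eqref{resol}, the ideal sheaves of $Z_W\cap X$ and $Z'$ are thus
isomorphic up to twist. Both have codimension $3$, so they are equal.
\end{proof}

\section{A non-Pfaffian $4$-fold of degree $118$}\label{sect.118}

To apply Proposition \ref{reduction} to $\Omega^4(4)$, we start from a
subspace $A\subset\Lambda^3V$ with $AA=0$ in $\Lambda^6V$. Then
$C:=VA\subset\Lambda^4V$ is isotropic, and $\xi A$ lies in
$C\cap\xi\Lambda^3V$ for all $\xi$. Write $V_\xi:=V/k\xi$ and
\[
Q_\xi:=\ker\bigl(V_\xi\otimes A\to\Lambda^4V_\xi\bigr).
\]
The next lemma is proved in \S\ref{sect.quartic}.

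\begin{lemma}\label{key}
If $\Char k=0$, there is a subspace $A\subset\Lambda^3V$ of dimension
$3$ with $AA=0$ such that $\dim Q_\xi\le1$ for all $\xi\in\PP^7$, and
$Q_\xi=0$ for all but finitely many $\xi$.
\end{lemma}

\begin{theorem}\label{main}
Let $\Char k=0$, let $b$ be a nondegenerate symmetric bilinear form of
rank $d\ge1$ over $k$, and let $a\ge7d$ be an integer. Then there is a
smooth geometrically irreducible fourfold $Z\subset\PP^7_k$ with
\[
\omega_Z\cong\cO_Z(2a-8),\qquad \deg Z=\frac{a^3-a}3+6d,\qquad
b_Z\cong b .
\]
\end{theorem}

\begin{proof}
Take $A$ as in Lemma \ref{key}. If $\xi\alpha=0$ with
$0\neq\alpha\in A$, then $Q_\xi$ contains $V_\xi\otimes\alpha$, which
is impossible. So the spaces $\xi A$ form a subbundle
$\cO(-1)^3\subset\Omega^4(4)$. Moreover
$(VA\cap\xi\Lambda^3V)/\xi A$ is a quotient of $Q_\xi$.

Let $r:=a-7d$, and consider
\[
\cE:=\Omega^4(4)^{d}\oplus\cH^{r}\subset
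\bigl((\Lambda^4V)^{d}\oplus(V\oplus V^*)^{r}\bigr)\otimes\cO .
\]
Since $b$ is diagonalizable, we can scale the quadratic forms on the
copies of $\Lambda^4V$ so that $b_\cE\cong b$. Choose translates
$A_1,\dots,A_d$ of $A$ under $\mathrm{GL}(V)$ whose finite sets
$\{\xi\mid Q_\xi\ne0\}$ are pairwise disjoint. Put
$C:=\bigoplus VA_i$ and $\cA:=\bigoplus A_i\otimes\cO(-1)$, so that
$m=3d$.

Then $B_1$ is finite and $B_2$ is empty. By Proposition
\ref{reduction}, the general $Z_W$ avoids $B_1$ and is therefore
smooth. Its middle form is $b$. We have $-\frac12c_1(\cE)-m=7d+r=a$,
and the degree is $(a^3+3d+8d-r)/3=(a^3-a)/3+6d$.
\end{proof}

Theorem \ref{criterion} now gives two corollaries. For the first, take
$d=1$ and note that a form of rank $1$ has no Lagrangian subspace.

\begin{corollary}
For each even $\ell\ge6$ there is a smooth fourfold
$Z\subset\PP^7_{\mathbb Q}$ with $K_Z=\ell H$ which is not Pfaffian
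over any extension of $\mathbb Q$. For $\ell=6,8,10$ it has degree
$118,174,246$ respectively.
\end{corollary}

For the second, take a definite real form of rank $2$ and $a=14$. The
corresponding example in \cite{EPW2} Corollary 6.2 has degree $2672$.

\begin{corollary}
There is a smooth fourfold in $\PP^7_{\mathbb R}$ of degree $922$ with
$K=20H$ which is Pfaffian over $\mathbb C$ but not over $\mathbb R$.
\end{corollary}

\section{Trivectors from plane quartics}\label{sect.quartic}

In this section we prove Lemma \ref{key}. The space $A$ is built from a
ternary quartic $F$ and a ternary cubic $G$.

\subsection{The construction}
Write $V=U\oplus Y\oplus ke$ with $\dim U=3$ and $\dim Y=4$, and put
$L:=U^*$. Fix $\Lambda^4Y\cong k$. The product is then a nondegenerate
symmetric form on $\Lambda^2Y$; let
$\varepsilon_1,\dots,\varepsilon_6$ be an orthogonal basis.
Multiplication by $\varepsilon_s$ is an isomorphism $Y\to\Lambda^3Y$.
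Its inverse $\varepsilon_s^{-1}$, viewed in $\Lambda^2Y$, is a nonzero
multiple of $\varepsilon_s$. For $0\ne y\in Y$ the subspace
$yY\subset\Lambda^2Y$ is Lagrangian. Each isotropic plane lies in $yY$
for exactly one $[y]$.

Given $l_1,\dots,l_6\in U$, define $\beta:S^2L\to\Lambda^2Y$ and
$F\in(S^4L)^*$ by
\[
\beta(f):=\sum_sf(l_s)\,\varepsilon_s,\qquad
F(h):=\sum_sh(l_s)\,\varepsilon_s^2 .
\]
Then $\beta(f)\beta(g)=F(fg)$. A general ternary quartic is a sum of
six fourth powers (see \cite{RS}), so general $l_s$ give a general $F$.
They also make $\beta$ bijective. For $G\in(S^3L)^*$ we may therefore
define $\gamma:L\to\Lambda^2Y$ by $\gamma(x)\beta(f)=G(xf)$.

Let $u_1,u_2,u_3$ be a basis of $U$ with dual basis $x_1,x_2,x_3$. Put
$u_1^*:=u_2u_3$, $u_2^*:=u_3u_1$, $u_3^*:=u_1u_2$, and
$\beta_{ij}:=\beta(x_ix_j)$, $\gamma_i:=\gamma(x_i)$. Let $A$ be
spanned by
\begin{equation}\label{alpha}
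\alpha_i:=eu_i^*+\sum_ju_j\beta_{ij}+e\gamma_i\qquad(i=1,2,3).
\end{equation}
The map $x_i\mapsto\alpha_i$ depends on the basis only through
$u_1u_2u_3$.

We have $AA=0$. Indeed, the part of $\alpha_i\alpha_h$ not involving
$e$ is $\sum_{j,l}u_ju_lF(x_ix_jx_hx_l)=0$. The remaining part is
$e(\tau_{ih}-\tau_{hi})$, where
\[
\tau_{ih}=(u_i^*+\gamma_i)\sum_ju_j\beta_{hj}
=u_1u_2u_3\,\beta_{ih}+\sum_ju_jG(x_ix_hx_j)
\]
is symmetric in $i$ and $h$.

\subsection{General position}
For an endomorphism $p$ of $L$, let $N_p\subset S^2L$ be the span of
the elements $p(x)x'-p(x')x$. It vanishes only if $p$ is scalar. For
$0\ne u\in U$, let $u^\perp\subset L$ be its annihilator. Define
\[
M:L\otimes Y\to U\otimes\Lambda^3Y,\qquad
r=\sum_ix_i\otimes r_i\longmapsto\sum_{i,j}u_j\otimes r_i\beta_{ij},
\]
and put $R_u:=\{r\in u^\perp\otimes Y\mid Mr\in u\otimes\Lambda^3Y\}$.
We will use the inequality
\begin{equation}\label{product}
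\dim PP'\ge\dim P+\dim P'-1
\end{equation}
for nonzero subspaces of a polynomial ring, which follows by taking
leading monomials.

\begin{lemma}\label{general}
For general $l_1,\dots,l_6$ the following hold.

\textup{(a)} The set
$\Delta:=\{([\lambda],[u])\in\PP(L)\times\PP(U)\mid
F(\lambda^2S^2u^\perp)=0\}$ has dimension $\le1$. Only finitely many of
its points have $\lambda(u)=0$. No fiber of $\Delta\to\PP(U)$ contains
a line.

\textup{(b)} The set $\Pi:=\{[p]\mid\tr p=0,\ F(N_pN_p)=0\}$ has
dimension $\le1$. Only finitely many of its points have $\det p=0$.

\textup{(c)} The map $M$ is invertible. We have $\dim R_u\le2$ for all
$u\neq0$, and $R_u=0$ for general $u$.
\end{lemma}

\begin{proof}
(a) Each pair $([\lambda],[u])$ imposes three independent linear
conditions on $F$. The pairs form a variety of dimension $4$, and those
with $\lambda(u)=0$ form one of dimension $3$. A line $\PP(L')$ in a
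fiber gives $F(S^2L'\cdot S^2u^\perp)=0$. By \eqref{product} this is at
least five conditions, while $(L',[u])$ has four parameters.

(b) Suppose that $p$ has an eigenspace of dimension $2$. Then
$p(x)=x(u)\lambda-\frac13\lambda(u)x$ for some $\lambda$ and $u$, and
$N_p=\lambda u^\perp$. Such a $p$ is singular only if $\lambda(u)=0$.
So (a) deals with these $p$.

Otherwise $p^t$ has finitely many eigenlines in $U$. The space $N_p$ is
spanned by the coordinates of the map $U\to\Lambda^2U$,
$v\mapsto p^t(v)v$. A general plane in $U$ contains no eigenline, and
it contains both $v$ and $p^t(v)$ for some $v\ne0$. So this map is
dominant, and its three coordinates are algebraically independent.
Hence $p$ imposes six independent conditions on $F$. The traceless
$[p]$ form a $\PP^7$, and the singular ones form a hypersurface in it.

(c) The map $M$ is skew-symmetric. When it is invertible, $R_u$ is
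isomorphic to the kernel of the skew-symmetric map
$m(u):\Lambda^3Y\to Y$ obtained by contracting $M^{-1}(u\otimes\psi)$
with $u$. So it suffices that $M$ be invertible, that $m(u)\ne0$ for
all $u\ne0$, and that some $m(u)$ be invertible. These are open
conditions on $(l_s)$. They hold at $(u_1,u_2,u_3,0,0,0)$, where
$\beta_{ij}=\delta_{ij}\varepsilon_i$ and
$m(\sum t_iu_i)=\sum t_i^2\varepsilon_i^{-1}$.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Lemma \ref{key}]
Fix general $l_s$ over $k$, and let
\[
\Sigma:=\Bigl\{(G,[\xi],[q])\Bigm| 0\ne q\in V_\xi^3,\
\sum q_i\alpha_i=0\text{ in }\Lambda^4V_\xi\Bigr\}.
\]
We will show that $\dim\Sigma\le10=\dim(S^3L)^*$. The fiber over a
general $G$ is then finite. This forces the $\alpha_i$ to be
independent. The fiber is the disjoint union of the spaces
$\PP(Q_\xi)$, so the lemma follows.

Write $q_i=p_i+r_i+\lambda_ie$ with $p_i\in U$ and $r_i\in Y$. Put
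$\lambda:=\sum\lambda_ix_i$, $r:=\sum x_i\otimes r_i$ and
$p(x):=\sum x(p_i)x_i$. Then $\sum q_i\alpha_i=\kappa'+e\kappa''$,
where
\begin{equation}\label{kappa}
\begin{aligned}
\kappa'&=\sum_{j<l}u_ju_l\,\beta\bigl(p(x_j)x_l-p(x_l)x_j\bigr)
+\sum_{i,j}r_iu_j\beta_{ij},\\
\kappa''&=\sum_ju_j\beta(\lambda x_j)-\sum_i(p_i+r_i)(u_i^*+\gamma_i).
\end{aligned}
\end{equation}
We divide $\Sigma$ according to the position of $\xi$.

\medskip\noindent\emph{Case 1: $\xi=e$.}
The equation is $\kappa'=0$. So $p$ is scalar, and $r=0$ because $M$ is
invertible. There is one $[q]$ for each $G$.

\medskip\noindent\emph{Case 2: $\xi=y+\mu e$ with $0\ne y\in Y$.}
Choose a complement $Y'$ to $y$, and take $r_i\in Y'$. Let a bar denote
the projection $\Lambda^2Y\to\Lambda^2Y'$ with kernel $yY$, and write
$\beta_{ij}=\bar\beta_{ij}+yw_{ij}$ with $w_{ij}\in Y'$. Modulo $\xi$
we have
\[
\alpha_i\equiv\sum_ju_j\bar\beta_{ij}
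+e\Bigl(u_i^*+\mu\sum_ju_jw_{ij}+\bar\gamma_i\Bigr).
\]
Four of the components of the equation $\sum q_i\alpha_i\equiv0$ are
\begin{gather}
\beta(N_p)\subset yY,\qquad \tr p=0,\qquad
\sum_ir_iu_i^*=-\mu\sum_{i,j}p_iu_jw_{ij},\label{c2a}\\
\sum_ip_i\bar\gamma_i=\sum_ju_j\bar\beta(\lambda x_j)
-\mu\sum_{i,j}r_iu_jw_{ij}.\label{c2b}
\end{gather}
If $p=0$, then $r=0$ and $\beta(\lambda L)\subset yY$. This gives
$F(\lambda^2S^2L)=0$, so $\beta(\lambda^2)=0$ and $q=0$. Hence $p\ne0$.
By \eqref{c2a}, $[p]$ lies in $\Pi$. It determines $[y]$, because
$\dim N_p\ge2$, and $(p,\mu)$ determines $r$. The remaining parameters
are $\mu$, $\lambda$ and $G$.

Put $N:=\beta^{-1}(yY)$. Since $yY$ is Lagrangian, $\bar\gamma(x)=0$ if
and only if $G(xN)=0$. The left side of \eqref{c2b} equals
$\sum_ju_j\bar\gamma(p(x_j))$. As a linear function of $G$ it therefore
has rank $\dim(p(L)N)$, which is at least $\rk p+2$ by \eqref{product}.
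The right side does not involve $G$.

By Lemma \ref{general}(b), the part of $\Sigma$ with $\rk p=3$ has
dimension at most $1+1+3+5=10$. The part with $\rk p=2$ has dimension
at most $0+1+3+6=10$. If $\rk p=1$, the $p_i$ are multiples of one
vector $u$, and \eqref{c2b} prescribes $\bar\beta(\lambda x)$ for
$x\in u^\perp$. This is a nontrivial affine condition on $\lambda$,
because $\dim(Lu^\perp)=5>\dim N$. So this part has dimension at most
$0+1+2+7=10$.

\medskip\noindent\emph{Case 3: $\xi$ has a nonzero component $u$ in
$U$.}
Locally on $\PP(U)$ we choose the basis so that $u_1=u$. The
substitution $u_1\mapsto u_1+\mu e$ preserves the shape of
\eqref{alpha} and replaces $G$ by $G+\mu F(x_1\,\cdot\,)$. So it
suffices to show that the part of $\Sigma$ where $\xi=u_1-y$, with
$y\in Y$, has dimension $\le9$.

Substitute $u_1=y$ in \eqref{kappa}. The coefficient of $u_2u_3$ in
$\kappa'$ gives $p(x_2)x_3=p(x_3)x_2$. So $p(x_j)=tx_j$ for $j=2,3$ and
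some scalar $t$. After adding multiples of $\xi$ to the $q_i$ we have
$p_i=tu_i$ for all $i$. Put $\eta_j:=\beta(\lambda x_j)-t\gamma_j$.
Then
\[
\kappa''\equiv-u_2u_3(3ty+r_1)+u_2(\eta_2+yr_3)+u_3(\eta_3-yr_2)
+y\eta_1-\sum r_i\gamma_i .
\]
Together with the coefficients of $u_2$ and $u_3$ in $\kappa'$, this
gives
\begin{gather}
Mr=u\otimes\psi\ \text{ for some }\psi\in\Lambda^3Y,
\qquad r_1=-3ty,\label{c3a}\\
\eta_2=-yr_3,\qquad\eta_3=yr_2,\label{c3b}\\
\sum r_i\gamma_i=y\eta_1.\label{c3c}
\end{gather}

\emph{Suppose first that $t\ne0$}, and scale $q$ so that $t=1$. By
\eqref{c3a}, the six parameters $([u],\psi)$ determine $r$ and $y$. The
cubic $G':=F(\lambda\,\cdot\,)-G$ satisfies $G'(x_jf)=\eta_j\beta(f)$.
So \eqref{c3b} determines $G'$ except for the value $G'(x_1^3)$.
Finally, $G'$ and $\lambda$ determine $G$. Since
$\sum_ir_i\beta(\lambda x_i)=\lambda_1\psi$, equation \eqref{c3c}
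becomes
\[
\lambda_1\psi=y\eta_1+\sum r_i\eta_i .
\]
If $\psi\ne0$ this determines $\lambda_1$, and the dimension is at most
$6+1+2=9$. If $\psi=0$ the dimension is at most $2+1+3=6$.

\emph{Suppose now that $t=0$.} Then $r\in R_u$, and \eqref{c3b} reads
\begin{equation}\label{c3d}
\beta(\lambda x_2)=-yr_3,\qquad\beta(\lambda x_3)=yr_2 .
\end{equation}
In particular $r\ne0$, as otherwise $q=0$. By Lemma \ref{general}(c),
the set $\Gamma$ of pairs $([u],[r])$ with $0\ne r\in R_u$ has
dimension $\le2$, and its fibers over $\PP(U)$ have dimension $\le1$.
Let $\Gamma_s\subset\Gamma$ be the locus where the solutions
$(y,\lambda)$ of the linear system \eqref{c3d} form a space of
dimension $s$. Note that $y$ determines $\lambda$.

On $\Gamma_s$ the linear map $G\mapsto r_2\gamma_2+r_3\gamma_3$ has
rank $4-s$. To see this, take $z\in Y$ and write $zr_i=\beta(f_i)$.
Then $z$ annihilates the image if and only if $x_2f_2+x_3f_3=0$. This
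means that $(f_2,f_3)=(\lambda'x_3,-\lambda'x_2)$ for some $\lambda'$,
that is, that $(z,\lambda')$ solves \eqref{c3d}.

The right side of \eqref{c3c} does not involve $G$ when $t=0$. So
$\Gamma_s$ contributes at most $\dim\Gamma_s+s+(6+s)$ to the dimension.
For $s=0$ this is at most $8$. It remains to show that
$\dim\Gamma_1\le1$ and that $\Gamma_s$ is empty for $s\ge2$.

If $r=\rho\otimes y_0$ is decomposable, then $yr_2$ and $yr_3$ are
dependent. So \eqref{c3d} forces $\lambda=0$ and $y\in\bar ky_0$, and
$s=1$. The condition $r\in R_u$ says that $\rho(u)=0$ and
$\beta(\rho u^\perp)\subset y_0Y$. Hence $([\rho],[u])$ lies in
$\Delta$ and determines $[y_0]$. By Lemma \ref{general}(a), $\Gamma$
has only finitely many decomposable points.

If $r$ is not decomposable, then every nonzero solution of \eqref{c3d}
has $\lambda\ne0$ and $\beta(\lambda u^\perp)\subset yY$. Thus
$([\lambda],[u])\in\Delta$. The fibers of $\Delta$ contain no lines, so
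$s\le1$. The point $([\lambda],[u])$ determines $[y]$. By \eqref{c3d}
it then determines $r$, up to scaling and adding an element of
$R_u\cap(u^\perp\otimes y)$. Such an element is decomposable, so it is
zero for all but finitely many $[u]$. Over each exceptional $[u]$ the
fiber of $\Gamma$ has dimension $\le1$. Since $\dim\Delta\le1$, we get
$\dim\Gamma_1\le1$, as required.
\end{proof}

\section{A normal $4$-fold of degree $76$}\label{sect.76}

We now use four trivectors. The locus $B_1$ is no longer finite, and we
obtain normality in place of smoothness.

\begin{theorem}\label{normal}
If $\Char k=0$, there is a normal, geometrically integral, subcanonical
fourfold $Z\subset\PP^7_k$ of degree $76$ with $\omega_Z\cong\cO_Z(4)$
which is not Pfaffian.
\end{theorem}

\begin{proof}
Keep $Y$ and the $\varepsilon_i$ of \S\ref{sect.quartic}, and write
$V=\langle v_1,\dots,v_4\rangle\oplus Y$. Put $v:=v_1v_2v_3v_4$, and
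define $v_i^*\in\Lambda^3\langle v_1,\dots,v_4\rangle$ by
$v_jv_i^*=\delta_{ij}v$. Let $A$ be spanned by
\[
\alpha_i:=v_i^*+v_i\varepsilon_i\qquad(i=1,\dots,4).
\]
Then $AA=0$. Write $\xi=x+y$ with $x=\sum x_iv_i$ and $y\in Y$. Suppose
that $\xi\sum c_i\alpha_i=0$ with $\xi\ne0$ and $c_h\ne0$. Comparing
components gives $y=0$, $xv_h=0$ and $\sum c_ix_i=0$, which is
impossible. So the spaces $\xi A$ form a subbundle
$\cO(-1)^4\subset\Omega^4(4)$.

Apply Proposition \ref{reduction} with $C:=VA$ and $m=4$, using Lemma
\ref{strata} below. We get $a=6$, degree $(216+4+8)/3=76$, and a middle
form of rank $1$. So $Z_W$ is not Pfaffian. We may also arrange that
$Z_W$ contains no three-dimensional component of $B_1$. Its singular
locus then has dimension $\le2$. Being Gorenstein and geometrically
connected, $Z_W$ is normal and geometrically integral.
\end{proof}

\begin{lemma}\label{strata}
For this $A$ we have $\dim B_1\le3$ and $\dim B_2\le2$.
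\end{lemma}

\begin{proof}
Let $\Theta:=\langle\varepsilon_1,\dots,\varepsilon_4\rangle$ and
$\Theta_{ih}:=\langle\varepsilon_i,\varepsilon_h\rangle$. The elements
of $C$ are
\[
\kappa=tv+\sum r_i\alpha_i+\sum_{i<h}v_iv_hg_{ih}
\qquad(r_i\in Y,\ g_{ih}\in\Theta_{ih}).
\]
Put $g_{hi}:=-g_{ih}$. The equation $\xi\kappa=0$ implies, for
$\{i,h,l,n\}=\{1,2,3,4\}$,
\begin{align}
ty&=\textstyle\sum_i x_ir_i,\label{f1}\\
yr_i&=\pm x_hg_{ln}\pm x_lg_{hn}\pm x_ng_{hl},\label{f2}\\
yg_{ih}&=x_ir_h\varepsilon_h-x_hr_i\varepsilon_i.\label{f3}
\end{align}
We bound the dimension $j(\xi)$ of the space of solutions modulo
$\xi A$.

The locus $y=0$ is a $\PP^3$, so there it suffices to treat a general
$x$. By \eqref{f3}, $r_i\varepsilon_i=x_i\psi$ for some $\psi$. Then
\eqref{f1} gives $(\sum x_i^2\varepsilon_i^{-1})\psi=0$, so all $r_i$
vanish. Thus $\kappa=tv+\sum p_iv_i\varepsilon_i$ with
$p_i\in\langle v_1,\dots,v_4\rangle$ and $xp_iv_i=0$. Modulo $\xi A$
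this is a multiple of $v$, so $j(\xi)\le1$.

If $y\ne0$, working modulo $\xi A$ lets us change each $r_i$ by a
multiple of $y$. The space $yY\cap\Theta$ has dimension $1$ or $2$, and
by \eqref{f2} it contains every $yr_i$.

\emph{Suppose that $yY\cap\Theta$ is spanned by $\nu=yy'$.} We may take
$r_i=\rho_iy'$. By \eqref{f2}, $\rho_i=0$ whenever $\varepsilon_i$
occurs in $\nu$. At least two of the $\varepsilon_i$ occur, as $\nu$ is
isotropic. If three occur, say
$\varepsilon_2,\varepsilon_3,\varepsilon_4$, then multiplication by $y$
is injective on every $\Theta_{ih}$. So \eqref{f3} gives
$g_{23}=g_{24}=g_{34}=0$. Then \eqref{f2} gives $r_1=0$, and
$\kappa=0$.

Otherwise we may assume that $\nu\in\Theta_{34}$, which confines $y$ to
two planes. Now $r_3=r_4=0$ and $g_{34}=\mu\nu$. For $i\le2<h$ we have
$yg_{ih}=-x_h\rho_iy'\varepsilon_i$. Multiplying by $y'$ gives
$\nu g_{ih}=0$, so $g_{ih}=c\varepsilon_i$. Then
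$(cy+x_h\rho_iy')\varepsilon_i=0$, whence $g_{ih}=0$ and
$x_h\rho_i=0$. By \eqref{f2}, $\rho_1=\pm x_2\mu$ and
$\rho_2=\pm x_1\mu$. Thus $\mu$ determines $\kappa$, and $\mu\ne0$
forces $x_1=x_2=0$ or $x_3=x_4=0$. So $j(\xi)\le1$, with equality only
on finitely many $\PP^3$'s.

\emph{Suppose that $\dim(yY\cap\Theta)=2$.} The two isotropic lines of
$\Theta^\perp$ give a decomposition $Y=X\oplus X'$ into planes with
$\Theta=XX'$. The vector $y$ lies in one of them, say $X$, and we may
take $r_i\in X'$. The two sides of \eqref{f3} lie in
$\Lambda^2X\otimes X'$ and $X\otimes\Lambda^2X'$, so both vanish. If
$yY$ meets no $\Theta_{ih}$ nontrivially, then all $g_{ih}$ vanish and
$\kappa=0$.

This leaves finitely many $[y]\in\PP(X)$, so finitely many $\PP^4$'s of
points $\xi$. After renumbering, the isotropic plane $yY\cap\Theta$ is
spanned by $yz\in\Theta_{34}$ and $yz'\in\Theta_{12}$, with
$z,z'\in X'$. Then $g_{34}=\mu yz$ and $g_{12}=\mu'yz'$, and the other
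$g_{ih}$ with $i<h$ vanish. So $(\mu,\mu')$ determines $\kappa$. By
\eqref{f2}, $r_1=\pm x_2\mu z$ and $r_2=\pm x_1\mu z$, and \eqref{f3}
gives
\[
\mu\,(x_1^2z\varepsilon_2\pm x_2^2z\varepsilon_1)=0 .
\]
Hence $\mu\ne0$ imposes a nontrivial equation on $(x_1,x_2)$. Likewise
$\mu'\ne0$ imposes one on $(x_3,x_4)$. In each $\PP^4$ we therefore
have $j(\xi)\ge1$ only in codimension $\ge1$, and $j(\xi)\ge2$ only in
codimension $\ge2$.
\end{proof}

\section{Middle forms of large rank}\label{sect.large}

In this section $k$ is an infinite field of any characteristic.

\begin{theorem}\label{large}
Let $b$ be a nondegenerate symmetric bilinear form of rank $d\ge1$ over
$k$, and let $a\ge600\,d^{1/7}$ be an integer. Then there is a smooth
geometrically irreducible fourfold $Z\subset\PP^7_k$ with
$\omega_Z\cong\cO_Z(2a-8)$, $\deg Z\le a^3$ and $b_Z\cong b$.
\end{theorem}

We need two lemmas. The first produces the form, and the second gives
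smoothness.

\begin{lemma}\label{grid}
Let $e_1,\dots,e_7\ge1$ and $\sigma:=\sum(e_i-1)$. Every nondegenerate
diagonal form of rank $e_1\dotsm e_7$ is isometric to $b_\cE$ for some
Lagrangian subbundle $\cE\subset\VV\otimes\cO$ with
$c_1(\cE)=-20(\sigma+1)$.
\end{lemma}

\begin{proof}
Let $S=k[z_0,\dots,z_7]$. For $1\le i\le7$, let $f_i$ be a product of
$e_i$ distinct forms $z_i-tz_0$ with $t\in k$. The $f_i$ cut out a grid
$\Gamma$ of $e_1\dotsm e_7$ rational points in the chart $z_0=1$. Index
the diagonal entries $c_p$ of the given form by $p\in\Gamma$.

Put $T:=S/(f_1,\dots,f_7)$. By Lagrange interpolation, evaluation
identifies $T_n$ with $k^\Gamma$ for $n\ge\sigma$. It identifies
$T_{\sigma-1}$ with the hyperplane $\sum w_pg(p)=0$, where
$w_p^{-1}=\prod_i(\partial f_i/\partial z_i)(p)$. Choose $f_0$ of
degree $e_0:=\sigma+1$ with $f_0(p)=w_p/c_p$, and let $R:=T/(f_0)$.
Then $R_\sigma=k^\Gamma$, and $g\mapsto\sum c_pg(p)$ identifies
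$R_{2\sigma}=k^\Gamma/f_0T_{\sigma-1}$ with $k$. So the product
$R_\sigma\times R_\sigma\to R_{2\sigma}$ is the given form.

Let $\cG:=\bigoplus_{i=0}^7\cO(-e_i)$ and $s:=\sigma+4$, so that
$\det\cG=\cO(-2s)$. Let $\cZ_i\subset\Lambda^i\cG$ be the cycles in the
exact Koszul complex of $f_0,\dots,f_7$. The divided square makes
$\cV_0:=(\Lambda^4\cG)(s)$ an orthogonal bundle. The subbundle
$\cE_0:=\cZ_4(s)=(\Lambda^4\cZ_1)(s)$ is Lagrangian, because $\cZ_1$
has rank $7$. We have $\cE_0^*\cong\cZ_3(s)$ and
$c_1(\cE_0)=-40s+35s=-5s$.

The Koszul complex gives $H^3_*(\cZ_3)\cong R$, so
$H^3(\cE_0^*(-4))\cong R_\sigma$. The form $b_{\cE_0}$ is
nondegenerate, as $\cV_0$ is a sum of line bundles. It is one graded
piece of an $S$-bilinear map
$H^3_*(\cE_0^*)\times H^3_*(\cE_0^*)\to H^7_*(\cO)$. Since $R$ is a
cyclic module, $b_{\cE_0}(x,y)$ is a linear function of
$xy\in R_{2\sigma}$. After scaling the quadratic form, $b_{\cE_0}$ is
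therefore the given form.

It remains to pass to a trivial orthogonal bundle. The bundle $\cV_0$
is the orthogonal sum of the hyperbolic planes $\cO(n_I)\oplus\cO(-n_I)$.
Here $I$ runs over the four-element subsets of $\{1,\dots,7\}$, and
$n_I=\sigma-\sum_{i\in I}(e_i-1)\ge0$. We have $\sum n_I=15\sigma$.

For $n\ge0$, the bundle $\cM_n:=\ker(S_n\otimes\cO\to\cO(n))$ is
isotropic in $(S_n\oplus S_n^*)\otimes\cO$, and
$\cM_n^\perp/\cM_n=\cO(n)\oplus\cO(-n)$. Thus $\cV_0=\cM^\perp/\cM$ for
the subbundle $\cM:=\bigoplus\cM_{n_I}$ of a trivial orthogonal bundle.
Let $\cE\subset\cM^\perp$ be the inverse image of $\cE_0$. Then
$b_\cE\cong b_{\cE_0}$ by Lemma \ref{invariance}, and
$c_1(\cE)=-5s-15\sigma=-20(\sigma+1)$.
\end{proof}

\begin{lemma}\label{smooth}
Let $\cE\subset\VV\otimes\cO$ be a Lagrangian subbundle which has
$\cH^4$ as an orthogonal summand. If $W$ is general among the
Lagrangian subspaces meeting the fibers of $\cE$ in odd dimension, then
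$Z(\cE,W\otimes\cO)$ is empty or a smooth fourfold.
\end{lemma}

\begin{proof}
We follow the method of \cite{EPW2} Lemma 5.2. For fixed $\xi$, the
condition $\dim[W\cap\cE(\xi)]\ge5$ has codimension $10$. So for
general $W$ it holds nowhere on $\PP^7$. Let
$\theta:\Lambda^2\cE(\xi)\to T^*_\xi\PP^7$ be the transpose of the
differential of $\xi\mapsto\cE(\xi)$. At a point where
$P:=W\cap\cE(\xi)$ has dimension $3$, the tangent space of the
degeneracy locus is the annihilator of $\theta(\Lambda^2P)$
(\cite{EPW2} Lemma 1.2). Every element of $\Lambda^2P$ is decomposable.
So it suffices to show that, for all $\xi$, a general $W$ contains no
plane of $\cE(\xi)$ on which $\theta$ vanishes.

On $\cH(\xi)=k\xi\oplus T^*_\xi\PP^7$ we have
$\theta((t,\lambda),(t',\lambda'))=\pm(t\lambda'-t'\lambda)$. Consider
the pairs $(w,w')\in\cE(\xi)^2$ with $\theta(w,w')=0$. Either the eight
coordinates $t_i,t_i'$ of the four copies of $\cH$ all vanish, or the
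equation determines one of the $\lambda_i,\lambda_i'$ from the other
coordinates. So these pairs have codimension $\ge7$.

With $n:=\rk\cE$, the planes in question therefore form a family of
dimension at most $2n-11$ for each $\xi$, and at most $2n-4$ in all.
Containing a given isotropic plane is a condition of codimension $2n-3$
on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Suppose first that $b$ is diagonalizable. Let
$e:=\lfloor d^{1/7}\rfloor+1$, and write $d=\sum_{i=0}^6d_ie^i$ with
$0\le d_i<e$. Split $b$ into diagonal forms of ranks $d_ie^i$. For each
$d_i\ne0$, apply Lemma \ref{grid} with $i$ degrees equal to $e$, one
equal to $d_i$, and the others equal to $1$. Then
$\sigma+1\le(i+1)(e-1)$. The orthogonal sum $\cE_1$ of these bundles
has $b_{\cE_1}\cong b$ and
\[
a_1:=-\tfrac12c_1(\cE_1)\le280(e-1)\le280\,d^{1/7}.
\]

If $b$ is not diagonalizable, then $\Char k=2$ and $b$ is the unique
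nondegenerate alternating form of rank $d$. Take
$\cE_2\subset\VV\otimes\cO$ as above for a diagonal form of rank $d/2$.
Let $\cE_1:=\cE_2\oplus\cE_2$, where $\VV\oplus\VV$ has the quadratic
form $(w,w')\mapsto\langle w,w'\rangle$. Then $b_{\cE_1}$ is
nondegenerate and alternating of rank $d$, and $a_1\le560\,d^{1/7}$.

In both cases $a-a_1\ge4$. Apply Lemmas \ref{smooth} and \ref{pairing}
to $\cE_1\oplus\cH^{a-a_1}$. This gives a smooth connected fourfold
with the required canonical class and middle form. By \eqref{resol} it
is cut out by forms of degree $a$, so its degree is at most $a^3$.
\end{proof}

\section{Lower bounds}\label{sect.lower}

We finish by showing that the exponent in Theorem \ref{large} cannot be
lowered in characteristic $0$, and that smooth non-Pfaffian fourfolds
there are of general type.

\begin{theorem}\label{lower}
Let $\Char k=0$, and let $Z\subset\PP^7_k$ be a smooth fourfold with
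$\omega_Z\cong\cO_Z(2a-8)$. If $d:=h^2(\cO_Z(a-4))$ is not zero, then
$a\ge5$ and $d\le36a^7$. In particular, a smooth subcanonical fourfold
with $K_Z=\ell H$ and $\ell\le0$ is Pfaffian.
\end{theorem}

\begin{proof}
We may assume that $k=\mathbb C$. Kodaira vanishing gives $a\ge4$. Let
$D:=\deg Z$, and let $N$ be the normal bundle. Then $c_1(N)=2aH$, and
$c_3(N)H=D^2$ by the self-intersection formula. Since $N$ is globally
generated, $c_3(N)H\le c_1(N)^3H$. So $D\le8a^3$.

Cut $Z$ by two general hypersurfaces of degree $a-3$, obtaining a
threefold and then a surface $S$. On $Z$ and on the threefold,
$H^2(\cO(-1))$ vanishes. So $H^2(\cO_Z(a-4))$ injects into
$H^2(\cO_S(a-4))$, which is dual to $H^0(\cO_S(3a-10))$. Taking
hyperplane sections twice gives
$h^0(\cO_S(n))\le\binom{n+2}2\deg S$. Therefore
\[
d\le\binom{3a-8}2(a-3)^2D\le36a^7 .
\]

It remains to exclude $a=4$. In that case $K_Z=0$ and
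$h^2(\cO_Z)\ne0$. By the Barth--Larsen theorem \cite{Larsen}, $Z$ is
simply connected. It is also nondegenerate, since a smooth fourfold in
$\PP^6$ has second Betti number $1$. By the Beauville--Bogomolov
decomposition \cite{Beauville}, $Z$ is a product of two K3 surfaces or
an irreducible symplectic fourfold. In both cases $c_1$ and $c_3$
vanish rationally, where $c_i:=c_i(Z)$. From $c(Z)c(N)=(1+H)^8$ and
$c_3(N)H=D^2$ we get
\begin{equation}\label{chern}
c_2H^2=\tfrac18D(56-D),\qquad
c_2^2-c_4=28c_2H^2-70D=\tfrac72D(36-D).
\end{equation}
A product of K3 surfaces has $c_2^2-c_4=576$, which is not divisible by
$7$. So $Z$ is irreducible symplectic. Then $\chi(\cO_Z)=3$, that is,
$3c_2^2-c_4=2160$. Riemann--Roch and Kodaira vanishing give
\[
8\le h^0(\cO_Z(1))=3+\frac{D+c_2H^2}{24}=3+\frac{D(64-D)}{192}<9 .
\]
So $D=24$ or $D=40$. By \eqref{chern}, $c_4=-432$ or $c_4=1920$.

On the other hand, the Betti numbers of an irreducible symplectic
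fourfold satisfy $b_3+b_4=46+10b_2$ and $b_4\ge b_2(b_2+1)/2$. These
results of Salamon and Verbitsky are recalled in Guan \cite{Guan}. They
imply $b_2\le23$ and
\[
c_4=48+12b_2-3b_3=3b_4-18b_2-90 .
\]
Hence $-135\le c_4\le324$, a contradiction. The last assertion of the
theorem follows from Theorem \ref{criterion}.
\end{proof}

\end{document}
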